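\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\hoe}{\mathsf{hoe}}
\newcommand{\hoLie}{\mathsf{hoLie}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\HG}{\mathrm{HG}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}
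\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Pontryagin classes and the higher Formality Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $E_n$ Hochschild complex of a smooth variety becomes a $\hoe_{n+1}$ algebra once a formality map for the operad $E_{n+1}$ is chosen. We compute this algebra for all $n\geq2$ and all formality maps. It is the algebra of polyvector fields twisted by a polynomial in the Pontryagin classes, and every polynomial of degree $n+2$ occurs. This gives a necessary and sufficient condition for higher formality.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ of characteristic zero, an integer $n\geq 2$, and a commutative $\K$-algebra $A$ which is smooth and essentially of finite type. The shifted polyvector fields
\[
P(A)=S_A\big(\Der(A)[-n]\big)
\]
form an algebra over the homology $\e_{n+1}$ of the little cubes operad $E_{n+1}$, and hence over its minimal resolution $\hoe_{n+1}$. D.~Calaque and T.~Willwacher \cite{CW} compared $P(A)$ with the deformation complex $C(A_n)$ of $A$ as an $\e_n$ algebra, equipped with D.~Tamarkin's explicit $\hoe_{n+1}$ structure. They showed that the Hochschild-Kostant-Rosenberg (HKR) map $P(A)\to C(A_n)$ is a strict quasi-isomorphism of $\hoe_{n+1}$ algebras.

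The complex $C(A_n)$ only involves homology operads. The direct analogue of the Hochschild complex in M.~Kontsevich's Formality Theorem \cite{K1,K2} is the $E_n$ Hochschild complex $Z_n(A)$, that is, the center of $A$ as an $E_n$ algebra \cite[\S5.3]{Lu}. It is an $E_{n+1}$ algebra with cohomology $P(A)$. To compare it with its cohomology one needs a \emph{formality map}, by which we mean a quasi-isomorphism of dg operads
\[
\phi\colon \hoe_{n+1}\longrightarrow C_{-\bullet}(E_{n+1};\K)
\]
inducing the identity of $\e_{n+1}$. Such maps exist \cite{K2,FW}. In general they are not unique up to homotopy, the ambiguity being governed by graph cohomology \cite{Wi}. The higher formality problem asks whether the $\hoe_{n+1}$ algebra $\phi^*Z_n(A)$ is formal, i.e., quasi-isomorphic to $P(A)$. One may ask the same about the presheaf $Z_n(\cO_X)$ on a smooth variety $X$.

We answer this question for every $\phi$ and every $X$. Given a closed form $\omega\in\Omega^{n+2}_A$, let $P^\omega(A)$ be the $\hoe_{n+1}$ algebra obtained from $P(A)$ by adding one higher bracket
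\[
l_{n+2}(u_1,\dots,u_{n+2})=\pm\,\omega(u_1,\dots,u_{n+2}),\qquad u_i\in\Der(A),
\]
extended as an $A$-linear derivation in each slot. More generally, a class $\omega\in\HH^{n+2}(X,\Omega^{\geq1})$ defines a twist $P^\omega_X$ of the presheaf of polyvector fields; see section \ref{sec:derham}, where the sign is also fixed. Let
\[
\Lambda=\K[\ch_2,\ch_4,\ch_6,\dots],\qquad \deg \ch_k=2k.
\]
This is the ring of polynomials in the Pontryagin classes. For $p\in\Lambda^{n+2}$ we write $p(X)\in\HH^{n+2}(X,\Omega^{\geq1})$ for its value on the tangent bundle. Throughout, a \emph{smooth variety} is a smooth separated $\K$-scheme of finite type, or the spectrum of an algebra $A$ as above.

\begin{thm}\label{thm:main}
Let $n\geq2$.
\begin{enumerate}
\item For every formality map $\phi$ there is a unique $p_\phi\in\Lambda^{n+2}$ such that, for all smooth varieties $X$, there is a zigzag of quasi-isomorphisms of presheaves of $\hoe_{n+1}$ algebras
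\[
\phi^*Z_n(\cO_X)\simeq P_X^{\,p_\phi(X)}
\]
inducing the HKR isomorphism on cohomology.
\item $\phi^*Z_n(\cO_X)$ is formal if and only if $p_\phi(X)$ vanishes in $H^{n+2}_{\dR}(X)$.
\item Every element of $\Lambda^{n+2}$ is equal to $p_\phi$ for some $\phi$. If $\phi$ commutes up to homotopy with a reflection of the cube, then $p_\phi=0$.
\end{enumerate}
For $X=\Spec A$, statements (1) and (2) also hold for the single algebra $\phi^*Z_n(A)$.
\end{thm}

\begin{cor}\label{cor:main}
\begin{enumerate}
\item If $n\not\equiv2 \pmod 4$, then $\phi^*Z_n(\cO_X)$ is formal for all $X$ and all $\phi$.
\item If $n\equiv 2\pmod 4$, there are $\phi$ and $A$ for which $\phi^*Z_n(A)$ is not formal. A given $\phi$ makes all $Z_n(A)$ formal if and only if $p_\phi=0$.
\item Let $\K=\mathbb C$, and let $X$ be a connected smooth projective variety of real dimension $n+2$. Then $\phi^*Z_n(\cO_X)$ is formal for all $\phi$ if and only if $X(\mathbb C)$ is torsion in the oriented bordism ring. For a surface this means that the signature is zero.
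\end{enumerate}
\end{cor}

Together with \cite[Theorem 1]{CW}, the Theorem shows that the two higher Hochschild complexes $C(A_n)$ and $\phi^*Z_n(A)$ agree as $\hoe_{n+1}$ algebras exactly when $p_\phi(\Spec A)=0$.

\begin{ex}\label{ex:idem}
Let $Y_d$ be the smooth affine variety of idempotent matrices of size $d+1$ and rank one. Taking the image makes $Y_d$ a torsor under the cotangent bundle of $\mathbb P^d$. Hence $H_{\dR}(Y_d)=\K[h]/(h^{d+1})$, and
\[
\ch_k(Y_d)=2(d+1)h^k/k!\qquad\text{for even }k>0.
\]
In particular, the $E_2$ Hochschild complex of the fourfold $Y_2$ is not formal for any $\phi$ with $p_\phi\neq0$.
\end{ex}

Several comparisons of $Z_n$ with polyvector fields are known. B.~To\"en \cite{To} treated the underlying Lie algebras, for a large class of derived stacks. G.~Ginot, T.~Tradler and M.~Zeinalian \cite{GTZ} state an equivalence of homotopy $\e_{n+1}$ algebras for commutative dg algebras, without singling out a formality map. By Corollary \ref{cor:main}, such a statement requires a suitable choice of $\phi$ when $n\equiv2\pmod 4$. S.~Farr \cite{Fa} identifies the center in the $\infty$-category of Poisson algebras with polyvector fields, using P.~Safronov's additivity theorem \cite{Sa}. In view of these works we claim no novelty for the existence of one good $\phi$, although our proof is independent of them. What is new is the computation for arbitrary $\phi$, with the resulting criterion and counterexamples. For $n=1$ there is no obstruction of this kind, cf.~\cite{DTT,CVdB}.

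\begin{rem}
The proof uses several ideas from the literature. The relation between deformations of polyvector fields and de Rham cohomology goes back to Tamarkin and Tsygan \cite{TT}. The use of weights together with an involution is due to J.~P.~Pridham \cite{Pr}, who applied it to the usual Hochschild complex. The hairy graph complexes are those of \cite{AT,Wi,TW}. That graph cocycles can act on polyvector fields through the Chern character was found, for $n=1$ and for different cocycles, by Dolgushev, Rogers and Willwacher \cite{DRW}.
\end{rem}

\begin{rem}\label{rem:lie}
The obstruction cannot be seen on Lie algebras. The $\hoLie_{n+1}$ algebra underlying $\phi^*Z_n(\cO_X)$ is formal for every $\phi$, in agreement with \cite{To}.
\end{rem}

\begin{rem}
The counterexamples persist if one only allows formality maps compatible with the Hopf structures, see Appendix \ref{app}. Singular and derived schemes are not considered in this paper.
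\end{rem}

\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes conventions and computes the cohomology of $Z_n$. In section \ref{sec:class} we attach a complete invariant to any $\hoe_{n+1}$ algebra with this cohomology. Section \ref{sec:graphs} computes the effect of derivations of $\hoe_{n+1}$ on polyvector fields. The results above are deduced in section \ref{sec:proof}.

\section{Notation}\label{sec:notation}

Differentials have degree $+1$. For Koszul duality and $\infty$-morphisms we follow \cite{LV}.

\subsection{Operads and weights}
Our dg operads have no nullary operations. We abbreviate $\e=\e_{n+1}$ and $\hoe=\hoe_{n+1}=\Omega(\cC)$, where $\cC$ is the Koszul dual cooperad of $\e$, and we let $\pi\colon\hoe\to\e$ be the projection. The space $\cC(N)$ is spanned by products of co-Lie words in $N$ letters. We give a product of $a$ words the \emph{weight} $1-a$. This grades $\cC$, $\hoe$ and $\e$. The product has weight $0$ and degree $0$, and the bracket has weight $-1$ and degree $-n$. In general, a tree monomial in $\hoe(N)$ with $t$ vertices and of weight $w$ has degree
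\begin{equation}\label{equ:degree}
nw-(N-1-t).
\end{equation}
The generator consisting of $a$ words of length one is denoted by $l_a$. The $l_a$ generate $\hoLie_{n+1}$.

Let $\rho$ be the automorphism of $\hoe$ acting by $(-1)^w$ in weight $w$. Let $r$ be the automorphism of $E_{n+1}$ which reflects the last coordinate. It has degree $-1$ on $E_{n+1}(2)\simeq S^n$, so $r$ and $\rho$ induce the same automorphism of $\e$. Thus if $\phi$ is a formality map, so is
\[
\bar\phi=r\circ\phi\circ\rho .
\]
The condition in Theorem \ref{thm:main}(3) is that $\bar\phi$ be homotopic to $\phi$.

\subsection{Presheaves}
Let $I$ be any set of affine open subsets which covers $X$ and is closed under pairwise intersections. Complexes and algebras are presheaves on the poset $I$, and tensor products and cohomology are taken objectwise. We prove Theorem \ref{thm:main} for every such $I$. Its last sentence is the case $I=\{X\}$.

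We write $P=\bigoplus_{w\geq0}P_w$ for the presheaf $U\mapsto P(\cO(U))$. The space $P_w$ of $w$-vector fields has weight $w$ and degree $nw$. A \emph{marked algebra} is a $\hoe$ algebra $B$ together with an isomorphism of $\e$ algebras $H(B)\cong P$. A marking is determined by its degree zero part, since a vector field is determined by its brackets with functions.

Two marked algebras are \emph{equivalent} if they are joined by a zigzag of quasi-isomorphisms respecting the markings. One may allow $\infty$-quasi-isomorphisms here, by the functorial bar-cobar resolution. A marked algebra is formal if and only if it is equivalent to $P$, because any zigzag may be corrected by an automorphism of $P$. Homotopic operad maps give equivalent pull-backs of an algebra $B$, as one sees from $B\otimes\Omega(\Delta^1)$.

\subsection{The Hochschild complex of an $E_n$ algebra}
We use the following facts, valid in any presentably symmetric monoidal $\infty$-category. A unital $E_n$ algebra $B$ has a center $Z_n(B)$, which is final among the associative algebras in $E_n$ algebras acting on $B$. It is an $E_{n+1}$ algebra by Dunn additivity \cite[Theorem 5.1.2.2]{Lu}. A map $i\colon B\to B'$ of $E_d$ algebras has a centralizer $\mathfrak Z(i)$, and maps $W\to \mathfrak Z(i)$ correspond to maps $W\otimes B\to B'$ under $B$. The object underlying $\mathfrak Z(i)$ is that of maps $B\to B'$ of $E_d$ modules over $B$, and $Z_n(B)=\mathfrak Z(\mathrm{id}_B)$ with the composition product \cite[\S5.3.1]{Lu}. If $B$ is commutative, $E_d$ modules over $B$ are modules over the commutative algebra $S^{d-1}\otimes B$ \cite{Fr}. Finally, for our smooth algebra $A$ and $d\geq1$ one has the HKR equivalence \cite{Pi,GTZ}
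\begin{equation}\label{equ:hkr}
S^d\otimes A\simeq S_A(\Omega^1_A[d]).
\end{equation}

We let $Z=Z_n(\cO_X)$ be the center of $\cO_X$ in the derived $\infty$-category of presheaves on $I$. Its underlying object is the internal $\RHom_{\cO}(S^n\otimes\cO,\cO)$. By \eqref{equ:hkr} the module $S^n\otimes \cO$ is quasi-coherent, so the canonical map $Z(U)\to Z_n(\cO(U))$ is an equivalence for $U\in I$. We forget the unit and rectify $Z$ to a presheaf of algebras over $C_{-\bullet}(E_{n+1};\K)$, see \cite{Hi}.

The first part of the next lemma is well known. We include a proof in order to fix the HKR isomorphism.

\begin{lemma}\label{lem:center}
There is a unique isomorphism of $\e$ algebras $H(Z)\cong P$ which is the identity of $\cO_X$ in degree zero. Moreover, there is an equivalence of $E_{n+1}$ algebras $r^*Z\simeq Z$ which is the identity on $H^0$.
\end{lemma}

\begin{proof}
By uniqueness it suffices to construct the isomorphism for $X=\Spec A$. Formula \eqref{equ:hkr} and the Koszul resolution show that $H(Z)=\mathrm{Ext}_{S^{n-1}\otimes A}(A,A)$ is the free graded commutative $A$-algebra on $H^n(Z)$. We claim that the map
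\begin{equation}\label{equ:anchor}
H^n(Z)\longrightarrow\Der(A),\qquad u\longmapsto[u,-]|_A
\end{equation}
is bijective. The Jacobi and Leibniz identities then identify the bracket with the Schouten bracket.

The action of $A$ on itself gives a map of $E_{n+1}$ algebras $i\colon A\to Z$. A map $W\otimes A\to Z$ under $A$ is an action of $W$ on the free $A$-module of rank one in $E_n$ algebras, which is the same as a map $W\to A$. Hence $\RHom_{S^n\otimes A}(A,Z)=\mathfrak Z(i)\simeq A$. If $M$ denotes the fiber of $S^n\otimes A\to A$, we obtain a fiber sequence
\[
A\longrightarrow Z\longrightarrow\RHom_{S^n\otimes A}(M,Z).
\]
The cohomology of $M$ lies in degrees $\leq-n$, with $H^{-n}(M)=\Omega^1_A$, and that of $Z$ lies in degrees $\geq0$. So the module structure induces an isomorphism $H^n(Z)\cong\Hom_A(\Omega^1_A,A)$. The class $df\in H^{-n}(S^n\otimes A)$ is the image of $[S^n]\otimes f$, where $S^n\simeq E_{n+1}(2)$, and so it acts by $\pm[f,-]$. The isomorphism is therefore \eqref{equ:anchor}, up to sign.

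For the second statement, note that the map $E_1\times E_n\to E_{n+1}$ defining Dunn additivity is equivariant for the reflection of the last coordinate. This reflection acts on $E_n$ algebras by a symmetric monoidal autoequivalence which preserves underlying objects and fixes commutative algebras. It thus takes the center of $\cO_X$ to itself, compatibly with the action on $\cO_X$.
\end{proof}

In particular $\phi^*Z$ is a marked algebra for every formality map $\phi$.

\subsection{Deformation complexes}
A map has \emph{order} $j$ if it lowers the weight by $j$. For a $\hoe$ algebra $B$ we write $(\cC(B),b_B)$ for the bar construction. Given a morphism $B\to B'$ of weight graded $\hoe$ algebras, let $\g_j(B,B')$ be the complex of maps of presheaves $\cC(B)\to B'$ of order $j$, viewed as coderivations $\cC(B)\to\cC(B')$. Components of arity one are included. The definition also makes sense when $B'$ is a $B$-module.

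Similarly, for a weight graded operad $\mathsf O$ under $\e$, let $\Def_j(\mathsf O)$ be the part of order $j$ of the convolution Lie algebra $\prod_N\Hom_{S_N}(\cC(N),\mathsf O(N))$, twisted by the map $\hoe\to\e\to\mathsf O$. In both cases Maurer-Cartan elements have degree one.

\section{Algebras with the cohomology of polyvector fields}\label{sec:class}

\subsection{A resolution}\label{sec:res}
We need a resolution of $P$ which is injective and on which graphs act. It combines jets with the Thom-Sullivan construction.

For a chain $\sigma=(U_0\supsetneq\dots\supsetneq U_q)$ in $I$, let $R_\sigma$ be the algebraic de Rham algebra of $\Delta^q\times U_q$. For a vector bundle $\cE$ on $X$, let $J_\sigma(\cE)$ be the completion of $R_\sigma\otimes_\K\cE(U_q)$ along the diagonal of $U_q\times U_q$. Its differential $D$ is induced by that of $R_\sigma$. Let $J^\circ_\sigma(\cE)$ be the subcomplex of elements restricting to zero on all faces of $\Delta^q$. The maps
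\begin{equation}\label{equ:poincare}
\Omega(\Delta^q)\otimes\cE(U_q)\longrightarrow J_\sigma(\cE),\qquad
dt_1\cdots dt_q\otimes\cE(U_q)\longrightarrow J_\sigma^\circ(\cE)
\end{equation}
are quasi-isomorphisms. Indeed, filter by the order of vanishing on the diagonal plus the form degree along $U_q$. The filtration is complete, and its positive graded pieces are tensor products with acyclic Koszul complexes.

For an open set $U$, let $\cE^\flat(U)$ consist of the families $x_\sigma\in J_\sigma(\cE)$, indexed by the chains with $U_0\subset U$, such that the restriction of $x_\sigma$ to the $i$-th face is $x_{\partial_i\sigma}|_{U_q}$.

\begin{lemma}\label{lem:res}
If $U\in I$ or $U=X$, the complex $\cE^\flat(U)$ computes $R\Gamma(U,\cE)$. The map $\cE\to\cE^\flat$ is an injective resolution in the category of presheaves of vector spaces on $I$.
\end{lemma}

\begin{proof}
Polynomial forms extend from the boundary of a simplex. Hence restriction to chains of bounded length presents $\cE^\flat$ as the limit of a tower of surjections, with kernels
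\begin{equation}\label{equ:layers}
U\longmapsto\prod_{\sigma=(U_0\supsetneq\dots\supsetneq U_q),\ U_0\subset U}J^\circ_\sigma(\cE).
\end{equation}
By \eqref{equ:poincare}, $\cE^\flat(U)$ is quasi-isomorphic to its Thom-Sullivan subcomplex, formed by the families in $\Omega(\Delta^q)\otimes\cE(U_q)$. This subcomplex computes $R\Gamma(U,\cE)$.

A map from a presheaf $M$ to \eqref{equ:layers} is a family of linear maps $M(U_0)\to J^\circ_\sigma(\cE)$. So \eqref{equ:layers} is injective in each degree. The tower therefore splits degreewise, and its limit is degreewise injective.
\end{proof}

Polydifferential operators act on $J_\sigma$ through the second tensor factor. Thus
\[
V=\bigoplus_{w\geq0}V_w,\qquad V_w=P_w^\flat,
\]
is a weight graded dg $\e$ algebra, and $P\to V$ is a quasi-isomorphism. The complex $V_w$ lies in degrees $\geq nw$, and its cocycles of degree $nw$ are $P_w$. In the same way the de Rham differential of $X$ induces an operator $d_2$ on $J_\sigma(\Omega^\bullet)$, and the complex
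\[
\mathcal A=\Big(\bigoplus_{a\geq1}(\Omega^a)^\flat(X),\ D+d_2\Big)
\]
computes $\HH(X,\Omega^{\geq1})$. By Lemma \ref{lem:res} and the complete filtration by arity, the functor $\g_j(-,V)$ preserves quasi-isomorphisms. We abbreviate $\g_j=\g_j(V,V)$.

\subsection{The deformation complex of polyvector fields}\label{sec:derham}
An $a$-form $\omega$ defines a cochain $c(\omega)$ on $P$, supported on the generator $l_a$. It is the multiderivation which vanishes when some argument is a function, and equals $\pm\omega(u_1,\dots,u_a)$ on vector fields. It has order $1$ and degree $a-n-1$. On multiderivations supported on the $l_a$, the differential of the deformation complex is the Chevalley-Eilenberg differential. On $c(\omega)$ this is Cartan's formula for $d\omega$. We fix the signs, depending only on the degrees, so that $c$ commutes with the differentials. Extending $R_\sigma$-linearly, we obtain a map of complexes
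\[
c\colon\mathcal A[n+1]\longrightarrow\g_1 .
\]

\begin{prop}[cf.~\cite{TT,Pr}]\label{prop:derham}
The map $c$ is a quasi-isomorphism, and $\g_j$ is acyclic for $j\geq2$.
\end{prop}

\begin{proof}
We may replace $\g_j$ by $\g_j(P,V)$. The tower in the proof of Lemma \ref{lem:res} induces towers of surjections with limits $\mathcal A$ and $\g_j(P,V)$. Their kernels are products of the complexes $J^\circ_\sigma(\Omega^{\geq1})$ and $\g_j(P(U_0),J_\sigma^\circ(P))$ respectively. By \eqref{equ:poincare} it suffices to show, for $U'\subset U$ in $I$, that $\g_j(P(U),P(U'))$ is acyclic for $j\geq2$, and that $c$ identifies it up to quasi-isomorphism with $\Omega^{\geq1}(U')[n+1]$ for $j=1$.

Filter this complex by the number $a$ of words. The filtration is complete, and the associated graded is the complex for the zero bracket. Up to shifts, its $a$-th piece consists of the $P(U)$-linear maps to $P(U')$ from the $a$-th graded symmetric power of the Harrison chain complex of $P(U)$. The graded algebra $P(U)$ is smooth, so its Harrison complex is homotopy equivalent to its module of K\"ahler differentials. Hence the multiderivations supported on the $l_a$ form a quasi-isomorphic subcomplex, as in \cite[Theorem 2]{CW}.

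Such a multiderivation is determined by its values on arguments of weights $w_i\in\{0,1\}$. If it has order $j$, these values have weight
\[
w_1+\dots+w_a+1-a-j\leq 1-j .
\]
So it is zero for $j\geq2$. For $j=1$ it vanishes whenever some argument is a function, and it sends vector fields to functions. It is therefore of the form $c(\omega)$ for a unique $a$-form $\omega$.
\end{proof}

From now on we identify $H^1(\g_1)=\HH^{n+2}(X,\Omega^{\geq1})$.

A Maurer-Cartan element $\alpha=\alpha_1+\alpha_2+\cdots$ of the pronilpotent dg Lie algebra $\g_+=\prod_{j\geq1}\g_j$ defines a $\hoe$ algebra $V^\alpha$, with bar differential $b_V+\alpha$. The sum is locally finite because the weights of $V$ are non-negative. The spectral sequence of the weight filtration of $V^\alpha$ starts with $P$ and degenerates for degree reasons. So $V^\alpha$ is a marked algebra.

If $\omega\in\mathcal A$ is a cocycle of degree $n+2$, then $c(\omega)$ is a Maurer-Cartan element. Indeed, $[c(\omega),c(\omega)]$ is a continuous $R_\sigma$-linear multiderivation of order two on each $J_\sigma(P)$, and so it vanishes by the weight count above. We set
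\[
P^\omega_X=V^{c(\omega)}.
\]
If $X=\Spec A$, $I=\{X\}$ and $\omega$ is an ordinary closed form, the inclusion $P^\omega(A)\to P_X^\omega$ is a quasi-isomorphism.

\subsection{A complete invariant}

\begin{prop}\label{prop:kappa}
Every marked algebra is equivalent to some $V^\alpha$. There are classes $\kappa(B)\in\HH^{n+2}(X,\Omega^{\geq1})$, defined for all marked algebras $B$, such that $\kappa(V^\alpha)=[\alpha_1]$, and such that $B$ and $B'$ are equivalent if and only if $\kappa(B)=\kappa(B')$.
\end{prop}

\begin{proof}
\emph{Definition of $\kappa$.} Filter $B$ by the canonical truncations $W_wB=\tau_{\leq nw}B$, $w\in\mathbb Z$. By \eqref{equ:degree}, this filtration is compatible with the action of the weight graded operad $\hoe$, and the projections $\gr_wB\to H^{nw}(B)$ define a strict quasi-isomorphism of weight graded $\hoe$ algebras
\[
\epsilon\colon\gr B\longrightarrow P\subset V.
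\]
Give $\cC(B)$ the induced filtration, and filter $V$ by the subspaces $\bigoplus_{w'\leq w}V_{w'}$. The maps $\cC(B)\to V$ lowering the filtration by at least $j$ form the space
\[
\prod_w\Hom\big(\cC(B)/W_{w+j-1},\,V_w\big).
\]
These spaces form a complete filtration. Since $V_w$ is degreewise injective, the graded pieces are the spaces $\g_j(\gr B,V)$.

In particular there is a filtered map of graded coalgebras $f\colon\cC(B)\to\cC(V)$ with $\gr f=\cC(\epsilon)$. The coderivation $fb_B-b_Vf$ has order at least one, and its leading term is a cocycle of degree one in $\g_1(\gr B,V)$. Another choice of $f$ changes it by a coboundary. We define $\kappa(B)$ to be its class in
\[
H^1(\g_1(\gr B,V))\cong H^1(\g_1(P,V))\cong H^1(\g_1).
\]
A quasi-isomorphism of marked algebras respects $W$ and $\epsilon$. Hence $\kappa$ is invariant under equivalence.

If $B=V^\alpha$ we may take $f=\mathrm{id}$, because $V_w$ lies in degrees $\geq nw$ and has $P_w$ as its cocycles of degree $nw$. This gives $\kappa(V^\alpha)=[\alpha_1]$.

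\emph{Existence of $\alpha$.} Suppose that we have $f$ as above and an element $\alpha\in\g_+$ of degree one such that
\[
x=(b_V+\alpha)^2\qquad\text{and}\qquad y=fb_B-(b_V+\alpha)f
\]
have order at least $j$. For $j=1$ this holds with $\alpha=0$. We have $[b_V+\alpha,x]=0$ and $(b_V+\alpha)y+yb_B=-xf$. So the leading terms $(x_j,y_j)$ form a cocycle in the cone of the quasi-isomorphism $\epsilon^*\colon\g_j\to\g_j(\gr B,V)$.

Add to $\alpha$ an element $\alpha'\in\g_j$, and to $f$ a lift of an element $f'\in\g_j(\gr B,V)$. This changes $(x_j,y_j)$ by $(d\alpha',-\epsilon^*\alpha'-df')$, which is an arbitrary coboundary of the cone. We can therefore achieve that $x$ and $y$ have order at least $j+1$. In the limit $\alpha$ is a Maurer-Cartan element, and $f$ is an $\infty$-quasi-isomorphism $B\to V^\alpha$ respecting the markings.

\emph{Completeness.} Let $\alpha$ and $\beta$ be Maurer-Cartan elements with $[\alpha_1]=[\beta_1]$. If they agree in orders less than $j$, then $\alpha_j-\beta_j$ is closed. It is exact, by assumption for $j=1$ and by Proposition \ref{prop:derham} for $j\geq2$. So a gauge transformation in $\exp(\g_j^0)$ makes them agree in order $j$. The product of these gauge transformations converges to an $\infty$-isomorphism $V^\alpha\to V^\beta$ respecting the markings.
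\end{proof}

\section{Hedgehogs are Chern characters}\label{sec:graphs}

The action of $\e$ on $V$ induces a map
\[
\theta_X\colon H^1(\Def_1(\e))\longrightarrow H^1(\g_1)=\HH^{n+2}(X,\Omega^{\geq1}).
\]
This section is devoted to its computation.

\begin{prop}\label{prop:theta}
For every $\xi\in H^1(\Def_1(\e))$ there is $p\in\Lambda^{n+2}$ such that $\theta_X(\xi)=p(X)$ for all $X$. Every $p\in\Lambda^{n+2}$ arises in this way.
\end{prop}

\subsection{Hairy graphs}
We recall what we need from \cite[\S3]{TW}; the results are due to \cite{K2,AT,Wi}. The operad $\Gra$ is spanned by graphs with numbered vertices. Edges have degree $-n$, and reversing an edge gives the sign $(-1)^{n+1}$. Loops and multiple edges are allowed. Operadic twisting \cite{DW} adds unnumbered \emph{internal} vertices of degree $n+1$ and a differential which splits vertices. Kontsevich's operad $\Graphs$ is the suboperad of the twisted operad formed by series of graphs whose internal vertices are at least trivalent, and in which every component has a numbered vertex. A graph with $v$ internal vertices and $e$ edges has weight $v-e$. The map $\e\to\Graphs$ sending the product to the graph without edges, and the bracket to a single edge, is a quasi-isomorphism.

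Let $\HG_j\subset\Def_j(\Graphs)$ consist of the cochains supported on the $l_a$ whose values are graphs with univalent numbered vertices. The edges ending at these vertices are called \emph{hairs}. If the differential is taken with respect to the map $\hoe\to\Com\to\Graphs$, the hairy graphs form a quasi-isomorphic dg Lie subalgebra of the deformation complex \cite[\S3.1]{TW}. Our differential has the additional term $[L,-]$, where $L$ is the hairy graph consisting of one edge. This term raises the number of words by one. The complete filtrations by arity and by the number of words thus give quasi-isomorphisms
\begin{equation}\label{equ:zigzag}
\Def_j(\e)\longrightarrow\Def_j(\Graphs)\longleftarrow\HG_j .
\end{equation}
The differential of $\HG_j$ splits an internal vertex, or attaches a new hair to an internal vertex.

Consider a hairy graph with $a$ numbered vertices, $v$ internal vertices and $e$ edges, and let $\chi=a+v-e$ be its Euler characteristic. Its order and its degree are
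\begin{equation}\label{equ:hairy}
j=1-\chi\qquad\text{and}\qquad (n+1)(v+a-1)-ne=e-(n+1)j.
\end{equation}
A hair together with its end point is odd. Hence a graph with two hairs at the same vertex is zero.

The \emph{hedgehog} $\mathsf h_k$ is the $k$-gon of internal vertices with one hair at each vertex. It has $2k$ edges. A disjoint union of hedgehogs has order one. It is a cocycle, since its vertices can neither be split nor receive a second hair.

\subsection{The action of graphs on the resolution}
The following globalization argument goes back to \cite{K1}. For each $U\in I$, the completed ideal of the diagonal of $U\times U$ surjects onto $\Omega^1(U)$. Choose a section $s_U$ of this surjection, linear over the first factor. For a chain $\sigma$ put $s_\sigma=\sum_it_is_{U_i}$, where the $t_i$ are the barycentric coordinates on $\Delta^q$.

Locally on $U_q$, choose a frame of $\Omega^1$, and let $y^i$ be its image under $s_\sigma$. Then
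\[
J_\sigma(P)=R_\sigma[[y^i]][\eta_i],
\]
where $\eta_i$ has degree $n$ and stands for $\partial/\partial y^i$. The bracket is given by the bidifferential operator
\begin{equation}\label{equ:edge}
\sum_i\big(\partial_{\eta_i}\otimes\partial_{y^i}-(-1)^n\partial_{y^i}\otimes\partial_{\eta_i}\big).
\end{equation}
Write $d_R$ for the differential acting on the coefficients. Then
\[
D=d_R+[Q,-],\qquad Q=\sum_iQ^i\eta_i,\qquad Q^i=Dy^i\in R^1_\sigma[[y]],
\]
and $D^2=0$ is the Maurer-Cartan equation for $Q$.

The operad $\Gra$ acts $R_\sigma$-linearly on $(J_\sigma(P),d_R)$: one applies \eqref{equ:edge} for each edge and then multiplies. By twisting, $\Graphs$ acts on $(J_\sigma(P),D)$, with $Q$ placed at the internal vertices.

A change of frame transforms the $y^i$ linearly, so it preserves \eqref{equ:edge}. It changes $Q$ by a term bilinear in $y$ and $\eta$. This term does not contribute, because an internal vertex receives at least three derivatives. The action is thus independent of the frame. It is also compatible with faces, since the $s_\sigma$ are. We obtain an action of $\Graphs$ on $V$ which extends that of $\e$ and respects the weights. By \eqref{equ:zigzag}, we may compute $\theta_X$ on $\HG_1$.

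\begin{lemma}\label{lem:vanish}
A graph in $\HG_1$ acts by zero on $V$, unless it is a disjoint union of hedgehogs.
\end{lemma}

\begin{proof}
Suppose that the graph acts non-trivially. An edge between internal vertices applies some $\partial_{\eta_i}$ to a copy of $Q$, and $Q$ is linear in $\eta$. So each component has at most as many such edges as internal vertices, and hence has $\chi\geq0$. The total Euler characteristic is zero by \eqref{equ:hairy}. Thus each component has exactly one loop. An internal vertex carries at most one hair, so it is at least bivalent after the hairs are removed. What remains of a component is therefore a polygon, and each of its vertices had exactly one hair.
\end{proof}

\begin{lemma}\label{lem:chern}
Let $n$ be even. The disjoint union of $\mathsf h_{k_1},\dots,\mathsf h_{k_s}$ acts by zero if some $k_i$ is odd. Otherwise its class in $H(\g_1)$ is $\lambda\,\ch_{k_1}(X)\cdots\ch_{k_s}(X)$, where $\lambda$ is a non-zero rational number independent of $X$.
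\end{lemma}

\begin{proof}
Consider the matrix of two-forms
\[
\Theta^i_l=\sum_m d_2y^m\;\frac{\partial^2Q^i}{\partial y^m\partial y^l}\in J_\sigma(\Omega^1).
\]
For a vector field $u$ in the $y$ direction, the contraction $\Theta(u)$ is a matrix with odd entries.

We first evaluate a single hedgehog. In a non-zero term the edges of the polygon use up all the $\eta$'s of the $k$ copies of $Q$. This can happen in two ways, one for each orientation of the polygon. Each hair must then apply $\partial_\eta$ to its argument and $\partial_y$ to $Q$. So the operation is a multiderivation which vanishes on functions. Number the hairs cyclically. By \eqref{equ:edge}, the value on vector fields $u_1,\dots,u_k$ is, up to an overall sign,
\[
(-1)^{k(k-1)/2}\tr\big(\Theta(u_k)\cdots\Theta(u_1)\big)+(-1)^k\tr\big(\Theta(u_1)\cdots\Theta(u_k)\big).
\]
The first sign comes from reversing $k$ odd factors, and it equals the sign of the reversing permutation. After antisymmetrization in the $u_i$ we therefore get a non-zero universal multiple of $(1+(-1)^k)\,c(\tr\Theta^k)$. For a disjoint union the operations are multiplied and antisymmetrized, which corresponds to the wedge product of the forms.

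It remains to identify the class of $\tr\Theta^k$ in $H(\mathcal A)$. Let $\nabla_2$ be the $R_\sigma$-linear connection on $J_\sigma(T_X)$, along the second factor, for which the $\eta_i$ are parallel. It does not depend on the frame, since the transition matrices come from the first factor. Then $\nabla=D+\nabla_2$ is a connection over the dg algebra $(J_\sigma(\Omega^\bullet),D+d_2)$, compatible with faces. We have
\[
D^2=0,\qquad \nabla_2^2=0,\qquad D\eta_l=-\sum_i\frac{\partial Q^i}{\partial y^l}\,\eta_i.
\]
So the curvature of $\nabla$ is $-\Theta$.

On the other hand, choose a connection $\nabla_U$ on $T_U$ for each $U\in I$. The Chern-Weil forms of $\sum_it_i\nabla_{U_i}$ are the usual representatives of the classes $\ch_k(X)$ in the Thom-Sullivan complex of $\Omega^{\geq1}$. Their images in $\mathcal A$ are the Chern-Weil forms of $\nabla'=D+\sum_it_i\nabla_{U_i}$. The difference $\nabla-\nabla'$ is a matrix with entries in $J_\sigma(\Omega^1)$. So the transgression forms between $\nabla$ and $\nabla'$ lie in $\mathcal A$, and $[\tr\Theta^k]=\pm k!\,\ch_k(X)$.
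\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Represent $\xi$ by a cocycle in $\HG_1$ of degree one. This choice does not involve $X$. By \eqref{equ:hairy} its graphs have $n+2$ edges. By Lemma \ref{lem:vanish}, only the unions of hedgehogs with $2(k_1+\dots+k_s)=n+2$ contribute to $\theta_X(\xi)$. If $n$ is odd there are none, and $\Lambda^{n+2}=0$. If $n$ is even, Lemma \ref{lem:chern} gives the polynomial $p$. Conversely, unions of hedgehogs are cocycles, so the same lemma produces every monomial of $\Lambda^{n+2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Changing the formality map}
Let $G$ be the set of endomorphisms of the dg operad $\hoe$ inducing the identity of $\e$. Since $\hoe$ is cofibrant, for any two formality maps $\phi$ and $\phi'$ there is $g\in G$ such that $\phi$ is homotopic to $\phi'g$.

Let $g\in G$. Suppose that the image of a generator of weight $w$ contains a tree with $t$ vertices and of weight $w-j$. Then $nj=t-1$ by \eqref{equ:degree}. Hence
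\[
g=g_0+g_1+g_2+\cdots,
\]
where $g_j$ has order $j$, and $g_0$ is a dg endomorphism preserving the space of generators. It is the identity in arity two. The differential is injective on the generators of arity $N\geq3$, because boundaries are decomposable and the cohomology is concentrated on binary trees. By induction on the arity, $g_0=\mathrm{id}$. In particular $g$ is invertible, and the restriction of $\pi g_1$ to the generators is a cocycle. We denote its class by $\xi_g\in H^1(\Def_1(\e))$.

Every class is of this form. Indeed, a representative is a closed derivation $\hoe\to\e$ of degree zero and order one. As $\pi$ is a surjective quasi-isomorphism, it lifts to a closed derivation of $\hoe$ of order one. The lift is nilpotent in each arity, and we take its exponential.

\begin{lemma}\label{lem:change}
For a marked algebra $B$ and $g\in G$ we have
\[
\kappa(g^*B)=\kappa(B)+\theta_X(\xi_g),\qquad \kappa(\rho^*B)=-\kappa(B).
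\]
Here both pull-backs carry the markings which agree with that of $B$ in degree zero.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:kappa} we may assume that $B=V^\alpha$. Then $g^*B=V^\beta$, where $\beta_1$ is the sum of $\alpha_1$ and the action of $\pi g_1$ on $V$. Next, multiplication by $(-1)^w$ on $V_w$ is an isomorphism of marked algebras from $\rho^*V^\alpha$ to $V^\gamma$, where $\gamma_j=(-1)^j\alpha_j$. Both formulas follow.
\end{proof}

\subsection{End of the proof}
Let $\phi$ be a formality map. Choose $g\in G$ such that $\phi$ is homotopic to $\bar\phi g$. By Proposition \ref{prop:theta} there is $p_\phi\in\Lambda^{n+2}$ with $\theta_X(\xi_g)=2p_\phi(X)$ for all $X$. Lemma \ref{lem:center} gives an equivalence of marked algebras
\[
\bar\phi^*Z=\rho^*\phi^*r^*Z\simeq\rho^*\phi^*Z.
\]
Hence, by Lemma \ref{lem:change},
\[
\kappa(\phi^*Z)=\kappa(\bar\phi^*Z)+\theta_X(\xi_g)=-\kappa(\phi^*Z)+2p_\phi(X).
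\]
So $\kappa(\phi^*Z)=p_\phi(X)$. Since $\kappa(P_X^\omega)=[\omega]$, Proposition \ref{prop:kappa} gives the equivalence in (1).

For uniqueness take $d\geq n/2+1$, and let $X$ be the product of $d$ copies of the variety $Y_d$ of Example \ref{ex:idem}. For even $k$, the class $\ch_k(X)$ is a non-zero multiple of the power sum $h_1^k+\dots+h_d^k$. Monomials in power sums of total degree at most $d$ in the $h_i$ are linearly independent. Hence
\begin{equation}\label{equ:inj}
\Lambda^{n+2}\longrightarrow H^{n+2}_{\dR}\big((Y_d)^d\big)\quad\text{is injective,}
\end{equation}
and $p_\phi$ is determined by $\kappa(\phi^*Z)$ for this one affine variety.

By Proposition \ref{prop:kappa}, $\phi^*Z$ is formal if and only if $p_\phi(X)$ vanishes in $\HH^{n+2}(X,\Omega^{\geq1})$. If $X$ is affine, this group is $H^{n+2}_{\dR}(X)$. Otherwise choose a smooth compactification $\bar X$ whose boundary $\partial$ is a normal crossing divisor. The class $p_\phi(X)$ is the restriction of the image of $p_\phi(\bar X)$ in $\HH^{n+2}(\bar X,\Omega^{\geq1}(\log\partial))$. The latter group injects into $H^{n+2}_{\dR}(X)$, by the degeneration of the logarithmic Hodge spectral sequence \cite{De}. So $p_\phi(X)$ vanishes as soon as its de Rham class does. This proves (2).

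If $\phi$ is homotopic to $\bar\phi$, we may take $g=\mathrm{id}$ above, so that $p_\phi=0$. Finally, let $p\in\Lambda^{n+2}$. By Proposition \ref{prop:theta} there is $g\in G$ with $\theta_X(\xi_g)=p(X)$ for all $X$. Then $p_{\phi g}=p_\phi+p$ by Lemma \ref{lem:change}. This proves (3). \hfill\qed

\begin{proof}[Proof of Corollary \ref{cor:main} and Remark \ref{rem:lie}]
The space $\Lambda^{n+2}$ is non-zero exactly when $4$ divides $n+2$. Together with \eqref{equ:inj} this gives (1) and (2). In (3), the Theorem says that formality holds for all $\phi$ if and only if all Pontryagin numbers of $X(\mathbb C)$ vanish. By Thom's theorem \cite{Th} these numbers detect the rational oriented bordism class. In real dimension four the only Pontryagin number is three times the signature.

As for the Remark, $l_a$ has the lowest weight occurring in $\hoe(a)$, so it is fixed by every $g\in G$. Thus all formality maps have homotopic restrictions to $\hoLie_{n+1}$, and we may use one with $p_\phi=0$.
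\end{proof}

\appendix

\section{Automorphisms compatible with the Hopf structure}\label{app}

Let $n=2k-2$ with $k$ even. We show that $p_\phi$ can be changed by an automorphism which respects the coproducts. For a general study of such automorphisms through connected hairy graphs see \cite{FTW}.

\begin{prop}
For every $t\in\K$ there is $g\in G$ with $p_{\phi g}=p_\phi+t\,\ch_k$ for all $\phi$, whose homotopy class is represented by a zigzag of quasi-isomorphisms of (complete) dg Hopf operads from $\e$ to itself.
\end{prop}

\begin{proof}
We first claim that, for $j\geq2$, the connected part of $\HG_j$ has no cohomology on graphs with more than $3j-2$ edges. Filter by the number of internal vertices, so that the differential only attaches hairs. Removing the hairs from a non-zero graph leaves a connected core with $j$ loops, all of whose vertices are at least bivalent. The bivalent vertices of the core must carry a hair. The other vertices form a non-empty set $S$, and each of them may or may not carry one.

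For a fixed core we thus obtain the exterior algebra on $S$, with the differential given by multiplication by $\sum_{s\in S}s$, modulo the automorphisms of the core. This complex is acyclic. There is one exception: if the core has no bivalent vertices, the term without hairs is missing. In that case the cohomology sits on graphs with one hair, and the core has at most $3j-3$ edges. This proves the claim.

By Lemma \ref{lem:chern}, some multiple $\gamma_1$ of $\mathsf h_k$ acts by the class $t\,\ch_k(X)$. The obstructions to extending it to a Maurer-Cartan element $\gamma=\gamma_1+\gamma_2+\cdots$ of connected hairy graphs have degree two and order $j\geq2$. By \eqref{equ:hairy} they have $(n+1)j+2$ edges, so they vanish by the claim.

Let $\mathsf P_\infty=\Com\circ\hoLie_{n+1}$ be the operad of commutative algebras with a $\hoLie_{n+1}$ structure by multiderivations. The maps $\hoe\to\mathsf P_\infty\to\e$ are quasi-isomorphisms. The operad $\mathsf P_\infty$ is a Hopf operad, in which the $a$-fold product $\mu_a$ is group-like and $\Delta l_a=l_a\otimes\mu_a+\mu_a\otimes l_a$. The element $L+\gamma$ defines a map $\psi\colon\mathsf P_\infty\to\Graphs$. It induces the identity on cohomology, since $H(\Graphs(2))$ vanishes in weights below $-1$. It respects the coproducts, since connected hairy graphs are primitive in $\Graphs$ \cite[\S3]{TW}. We obtain a zigzag of Hopf operads
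\[
\e\longleftarrow\mathsf P_\infty\xrightarrow{\ \psi\ }\Graphs\longleftarrow\e .
\]

By \eqref{equ:zigzag} and induction on the order, $\gamma$ is gauge equivalent to a Maurer-Cartan element $\xi\in\prod_{j\geq1}\Def_j(\e)$ with $[\xi_1]=[\gamma_1]$. The corresponding map $\hoe\to\e$ lifts to an element $g\in G$. This element represents the zigzag and satisfies $\xi_g=[\gamma_1]$. Lemma \ref{lem:change} completes the proof.
\end{proof}

\end{document}
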